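\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\def\oo{\otimes}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\theoremstyle{remark}
\newtheorem*{remm}{Remark}

\begin{document}
\title[Witt groups and twisted $K$-theory]%
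{Witt groups of real algebras with involution and twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Witt group of an algebra with involution over a real
algebraic variety with its topological counterpart. The kernel and
cokernel of the comparison map are killed by a power of $2$ which depends
only on the dimension of the variety, and not on the algebra. The same
holds equivariantly, for reductive groups acting on affine varieties and
for finite groups acting on quasi-projective ones. In particular, twisted
equivariant $K$-theory computes these Witt groups away from $2$.
\end{abstract}

\maketitle

In \cite{KW}, Karoubi and Weibel studied equivariant modules over a bundle
of algebras, and showed that hermitian forms lead to examples of twisted
$K$-theory. Their motivation was the Witt group $W(X)$ of a real variety.
Brumfiel \cite{Br}, building on Mah\'e \cite{Mahe}, had proved that
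$W(X)\to KO(X(\R))$ is an isomorphism after inverting $2$. Karoubi,
Schlichting and Weibel \cite{KSW} factored this map through a group $WR$ of
the complex points, and bounded the exponent of its kernel in terms of
$\dim X$; see also \cite{J}.

It is natural to ask whether the twisted and equivariant theories of
\cite{KW} also compute algebraic Witt groups. For Azumaya algebras with
involution over a semilocal ring, Astier and Unger \cite{AU1,AU2} showed
that the total signature has $2$-primary kernel and cokernel. For quotient
stacks, Mantovani, Matszangosz and Wendt \cite{MMW} compared Witt-sheaf
cohomology with topology. Bachmann's work on real \'etale descent \cite{Bac}
also suggests a positive answer away from $2$, but we know of no such
theorem for the Witt groups themselves.

This paper gives a positive answer, with uniform bounds. Let $\Lambda$ be
any coherent algebra with involution on a real variety $X$ of dimension
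$d$. The variety may be singular, and $\Lambda$ need not be Azumaya or even
locally free. We prove that the kernel and cokernel of
\[ W(X,\Lambda)\to W\bigl(\Lambda\oo C(X(\R))\bigr) \]
are killed by $2^{c}$, where $c$ depends only on $d$ (Theorem~\ref{main}).
The fact that $c$ is independent of $\Lambda$ allows us to pass to a limit
over the representations of a group. We obtain in this way a comparison of
equivariant Witt groups with the twisted theory of \cite{KW}
(Theorem~\ref{equivariant}), with a bound which is independent of the
group as well.

The first section constructs finite covers of $X$ with a distinguished
real sheet. Transfer along such a cover loses a power of $2$ which does not
depend on its degree. The idea of transferring forms from Nash extensions
goes back to Mah\'e and Brumfiel. From the commutative theory we use only
the bound of \cite{KSW} on the kernel.

In the second section we approximate continuous hermitian forms by
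algebraic forms on these covers, and prove Theorem~\ref{main}.

The last section treats group actions, and applies the comparison to the
signature of an Azumaya algebra with involution. Mah\'e's theorem extends
to involutions of the first kind. For unitary involutions it fails, and the
odd part of the failure is exactly the topological index.

\section{Marked covers}

A \emph{variety} is a quasi-projective scheme over $\R$. An
\emph{algebra with involution} over a commutative $\R$-algebra $R$ is an
$R$-algebra $\Lambda$ with an $R$-linear anti-automorphism $*$ of order at
most $2$. We fix $\eps=\pm1$ and write $W(\Lambda)$ for the Witt group of
$\eps$-hermitian forms on finitely generated projective $\Lambda$-modules.
It is a module over the usual Witt ring $W(R)$ of symmetric forms. We call
a homomorphism a \emph{$2^c$-isomorphism} if $2^c$ kills its kernel and its
cokernel.

We also fix an integer $d\ge0$, and set $k=2d+8$. If $R$ is finitely
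generated, we write $M$ for the space of real points of $\Spec R$ and $C$
for the ring of continuous functions $M\to\R$. Thus $W(C)=KO(M)$.

\begin{theorem}[Karoubi--Schlichting--Weibel]\label{KSW}
If $R$ is a finitely generated commutative $\R$-algebra of dimension at
most $d+1$, the kernel of $W(R)\to KO(M)$ is killed by $2^k$.
\end{theorem}

Indeed, nilpotent elements do not affect $W(R)$. For a variety of dimension
$\delta$, the exponent given in \cite[Introduction and \S8]{KSW} is
$2^{e+f+1}$, where $e=2+4\lceil(\delta-2)/8\rceil$ and $f\le\delta+1$.

We will use Balmer's triangular Witt groups $W^i$ and their localization
sequence \cite{Bal}. Recall that the inclusion of a dense triangulated
subcategory induces a $2$-isomorphism on each $W^i$
\cite[Appendix~A]{HS}. Given an ideal $I$ of $R$, let $\cD_I(\Lambda)$ be
the category of perfect complexes of $\Lambda$-modules supported on
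$\Spec R/I$.

\begin{lemma}\label{support}
Let $\Lambda$ be an algebra with involution over any commutative
$\R$-algebra $R$, and let $I$ be a finitely generated ideal. If
$\varphi\in W(R)$ vanishes in $W(R/I)$, then $\varphi$ kills every group
$W^i(\cD_I(\Lambda))$. If $I=(f)$, then $2\varphi$ kills the kernel and
cokernel of $W(\Lambda)\to W(\Lambda_f)$.
\end{lemma}

\begin{proof}
The henselization $R^h$ of $R$ along $I$ is flat over $R$, and
$R^h/I^n=R/I^n$ for all $n$. Hence extension and restriction of scalars
identify the derived categories of complexes with $I$-power torsion
cohomology over $\Lambda$ and over $\Lambda\oo R^h$. These categories are
generated by a Koszul complex, and their compact objects are the perfect
complexes \cite{N}. Thus $\cD_I(\Lambda)\to\cD_I(\Lambda\oo R^h)$ is an
equivalence, and it preserves duality. Since $W(R^h)=W(R/I)$ by Hensel's
lemma, $\varphi$ acts as zero.

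If $I=(f)$, the quotient of the category of perfect complexes by
$\cD_I(\Lambda)$ is dense in the category of perfect complexes over
$\Lambda_f$. The last assertion follows from the localization sequence,
which is $W(R)$-linear.
\end{proof}

In the rest of this section, $R$ is finitely generated of dimension at most
$d$. Suppose that $S$ is a commutative $R$-algebra, finite and free as a
module. An $R$-algebra map $\gamma:S\to C$ is the same as a continuous
section $M\to(\Spec S)(\R)$; let $\Gamma$ denote its image. If $S$ is
\'etale over $R$ along $\Gamma$, then $\Gamma$ is open and closed in
$(\Spec S)(\R)$.

In this case there is a $j\in S$, nowhere zero on $\Gamma$, with $S_j$
\'etale over $R$: take the sum of the squares of equations for the
non-\'etale locus. The diagonal of $S_j$ splits off, and base change along
$\gamma:S_j\to C$ gives the second of the decompositions
\begin{equation}\label{split}
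S\oo_RS_j=S_j\times B_0,\qquad S\oo_RC=C\times B.
\end{equation}

\begin{defn}
A \emph{marked cover} of $R$ is a pair $(S,\gamma)$ as above, \'etale along
$\Gamma$, together with an $R$-linear map $\lambda:S\to R$ for which the
form $\lambda(ss')$ is nondegenerate. On the factor $C$ in \eqref{split},
$\lambda$ is multiplication by a unit of $C$; we require this unit to be
positive.

The cover has \emph{weight $w$} if there is a $\varphi\in W(S)$ whose class
in $KO((\Spec S)(\R))$ is $2^w$ on $\Gamma$ and $0$ on the complement of
$\Gamma$.
\end{defn}

\begin{example}\label{roots}
Let $p_1,\dots,p_n\in R$ be positive on $M$, with product $p$. Then
$S=R[y_1,\dots,y_n]/(y_\nu^2-p_\nu)$ is a marked cover, where
$\gamma(y_\nu)=\sqrt{p_\nu}$ and $\lambda$ is the coefficient of
$y_1\cdots y_n$. The form $\bigotimes\langle1,y_\nu\rangle$ over $S_p$ has
class $2^n$ on $\Gamma$ and $0$ elsewhere. Since $S/(p)$ has no real points,
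$2^k$ vanishes in its Witt ring. By Lemma \ref{support}, this cover has
weight $n+k+1$.
\end{example}

\begin{theorem}\label{transfer}
Let $S$ be a marked cover of weight $w$, with $\varphi$ as in the
definition, and let $f\in S$ be nowhere zero on $\Gamma$. Let $\Lambda$ be
any $R$-algebra with involution.

\noindent a) If $x\in W(\Lambda)$ and $\varphi x$ vanishes in
$W(\Lambda\oo S_f)$, then $2^{3w+2k}x=0$.

\noindent b) If $y\in W(\Lambda\oo S_f)$, then the element
$2^{3w+2k+1}\gamma(y)$ of $W(\Lambda\oo C)$ comes from $W(\Lambda)$.
\end{theorem}

\begin{proof}
A real point of $B_0$ is a pair of distinct real points of $S$ over the
same point of $M$. They cannot both lie in $\Gamma$. By Theorem \ref{KSW},
$2^k(\varphi\oo\varphi)=0$ in $W(B_0)$. Applying $\gamma$ to the second
factor, we find that $2^{w+k}\varphi=0$ in $W(B)$.

Let $T:W(\Lambda\oo S)\to W(\Lambda)$ be the Scharlau transfer defined by
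$\lambda$. After base change to $C$, it is the sum of the transfers from
the two factors in \eqref{split}. Therefore, for every
$z\in W(\Lambda\oo S)$,
\begin{equation}\label{trace}
2^{w+k}\,T(\varphi z)=2^{2w+k}\gamma(z)\quad\text{in }W(\Lambda\oo C).
\end{equation}
The real points of $S/(f)$ lie outside $\Gamma$, so $2^k\varphi$ vanishes
in $W(S/(f))$. By Lemma \ref{support}, $2^{k+1}\varphi$ kills the kernel and
cokernel of $W(\Lambda\oo S)\to W(\Lambda\oo S_f)$.

For (b), choose $z$ extending $2^{k+1}\varphi y$. Then
$\gamma(z)=2^{w+k+1}\gamma(y)$, and we apply \eqref{trace}.

For (a), we have $2^{k+1}\varphi^2x=0$ over $S$, so that
$2^{k+1}T(\varphi^2)\,x=0$ by the projection formula. Now apply
\eqref{trace} to symmetric forms over $R$, with $z=\varphi$. Together with
Theorem \ref{KSW}, it gives $2^{w+2k}T(\varphi^2)=2^{3w+2k}$ in $W(R)$.
\end{proof}

\smallskip\goodbreak
\begin{center}{\bf A bound for the weight}\end{center}
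\smallskip

Mostowski proved that disjoint closed semialgebraic sets can be separated
using square roots of positive polynomials; see \cite[\S2.7]{BCR}. We need
to control the number of roots. We will often use the fact that a positive
continuous semialgebraic function on $\R^n$ is bounded below by some power
$h^{-L}$ of $h=2+|x|^2$ \cite[\S2.6]{BCR}.

\begin{lemma}\label{separation}
Let $A_+$ and $A_-$ be disjoint closed semialgebraic subsets of $\R^n$.
There are $n$ polynomials $p_\nu$, positive on $\R^n$, and a function $g$ in
$\R[x][\sqrt{p_1},\dots,\sqrt{p_n}]$ which is positive on $A_+$ and negative
on $A_-$.
\end{lemma}

\begin{proof}
By the finiteness theorem \cite[\S2.7]{BCR}, there are polynomials $f_i$
such that both sets are finite unions of sets
$A_I=\{f_i\ge0\text{ for }i\in I\}$. If $A_I$ and $A_J$ are disjoint, then
$\max_{i\in I\cup J}(-f_i)\ge h^{-L}$ on $\R^n$, for large $L$. Set
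$g_i=h^Lf_i$ and $u_i=g_i/\sqrt{1+g_i^2}$. Then
$\min_{i\in I\cup J}u_i\le-1/\sqrt2$ everywhere, while $u_i\ge0$ on $A_I$
for $i\in I$, and likewise for $J$. So $A_+$ and $A_-$ have disjoint
closures in any compactification of $\R^n$ to which all the $u_i$ extend.

By resolution of singularities, there is a smooth projective real variety
$Y\supset\A^n$, with normal crossing boundary, on which the $g_i$ extend to
morphisms to $\mathbb P^1$. Blowing up the strata in order of increasing
dimension, we may assume that the boundary is a union of $n$ smooth real
divisors $D_\nu$, possibly disconnected or empty. Choose an affine open
subset $\Spec O$ containing $Y(\R)$, and generators $s_{\nu l}\in O$ of the
ideal of $D_\nu$. Set $\rho_\nu=\sum_ls_{\nu l}^2$. Let $\widehat Y$ be the
compactification of $\R^n$ defined by its inclusion in $Y(\R)$ and by the
bounded functions $s_{\nu l}/\sqrt{\rho_\nu}$.

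If $z=\sum c_ls_{\nu l}$ is a local equation of $D_\nu$ at a real point,
then $\rho_\nu/z^2$ is regular and positive near that point. Hence
\[ \operatorname{sign}(z)=(\rho_\nu/z^2)^{1/2}\sum c_l\,s_{\nu l}/\sqrt{\rho_\nu} \]
extends continuously to the part of $\widehat Y$ over a neighborhood of the
point. Near a real pole of $g_i$, the function $1/g_i$ is a unit times a
monomial in such equations. Therefore the $u_i$ extend to $\widehat Y$.

By the Stone--Weierstrass theorem, some polynomial in the
$s_{\nu l}/\sqrt{\rho_\nu}$ with coefficients in $O$ is positive on $A_+$
and negative on $A_-$. Elements of $O$ are quotients of polynomials by
polynomials positive on $\R^n$. We conclude by clearing denominators.
\end{proof}

\begin{theorem}\label{weight}
Every marked cover of $R$ has weight $w=16d+48$.
\end{theorem}

\begin{proof}
Set $n=2d+1$. A generic linear projection $\Spec S\to\A^n$ is finite and
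injective on points. Apply Lemma \ref{separation} to the images of $\Gamma$
and of its complement. By Example \ref{roots}, adjoining the
$\sqrt{p_\nu}$ gives a marked cover $(S',\gamma')$ of $S$, of weight
$n+k+1$. The element $g$ of $S'$ is nowhere zero on the marked sheet, and
$\gamma'\langle1,g\rangle$ is $2$ on $\Gamma$ and $0$ elsewhere. By Theorem
\ref{transfer}(b) for symmetric forms over $S$, the cover $S$ has weight
$3(n+k+1)+2k+2=16d+48$.
\end{proof}

\smallskip\goodbreak
\begin{center}{\bf Approximating sections}\end{center}
\smallskip

We now show that there are enough marked covers. Write $R$ as a quotient of
$\R[x]=\R[x_1,\dots,x_n]$, so that $M$ is closed in $\R^n$. Let $\Omega$ be
an open semialgebraic subset of $M\times\R^N$. A \emph{section} of $\Omega$
is a continuous map $M\to\R^N$ whose graph lies in $\Omega$. The projection
$\Omega\to M$ is not assumed to be a fibration.

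\begin{lemma}\label{tame}
Every section $s$ of $\Omega$ is homotopic, through sections, to a
semialgebraic one.
\end{lemma}

\begin{proof}
By triangulation and Hardt's theorem \cite[\S\S9.2--9.3]{BCR}, we may regard
$M$ as a union of open simplices of a finite complex, over each of which
$\Omega$ is semialgebraically trivial. We treat these simplices in order of
increasing dimension. Since $\Omega$ is open, a homotopy of $s$ over a
closed subset extends to $M$. It is therefore enough to consider an open
simplex $\sigma$ such that $s$ is semialgebraic on
$Q=\partial\sigma\cap M$, and to deform $s$ on $\sigma\cup Q$ relative
to $Q$.

As $M$ is locally compact, $Q$ is open in $\partial\sigma$. Extend $s|_Q$
to a continuous semialgebraic map $t:\sigma\cup Q\to\R^N$. Use collar
coordinates $(q,r)\in\partial\sigma\times[0,1)$, and for a continuous
$\delta:Q\to(0,\frac12]$ set
$T_\delta=\{(q,r):q\in Q,\ r\le\delta(q)\}$. There is a semialgebraic
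$\delta$, tending to $0$ at the frontier of $Q$, such that $t$ is a section
of $\Omega$ over $T_\delta$. The set $T_\delta$ is closed in $\sigma\cup Q$.
After a linear homotopy near $Q$, we may assume that $s=t$ on $T_{\delta'}$
for some continuous $\delta'\le\delta$.

Over $\sigma$ we have $\Omega\cong\sigma\times F$, so sections become maps
to $F$. Since $T_{\delta'}-Q$ is a strong deformation retract of
$T_\delta-Q$, the maps $s$ and $t$ are homotopic on $T_\delta-Q$ relative to
$T_{\delta'}-Q$. Extending this homotopy to $\sigma$, we may assume that
$s=t$ on $T_\delta$. Now $s:\sigma\to F$ is semialgebraic on the closed
semialgebraic subset $T_\delta-Q$. By the comparison theorem of Delfs and
Knebusch \cite[III.5.1]{DK}, it is homotopic, relative to this subset, to a
semialgebraic map. The last two homotopies are constant near $Q$, so they
are continuous on $\sigma\cup Q$.
\end{proof}

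\begin{theorem}\label{approx}
For every section $s$ of $\Omega$, there are a marked cover $S$ of $R$ and a
$t\in S^N$ such that $\gamma(t)$ is a section of $\Omega$ homotopic to $s$.
\end{theorem}

\begin{proof}
We may assume that $s$ is semialgebraic, and extend it semialgebraically
to $\R^n$. Let $e(x)$ be the minimum of $1$ and the distance from
$(x,s(x))$ to the closed set $(M\times\R^N)-\Omega$. It suffices to find a
marked cover of $\R[x]$ with $|\gamma(t)-s|<e$, and to pull it back to $R$.

By Efroymson's theorem \cite[8.8.4]{BCR}, there is a Nash map $g$ with
$|g-s|<e/2$. By the Artin--Mazur theorem \cite[8.4.4]{BCR}, $g$ comes from
an \'etale $\R[x]$-algebra with a Nash section over $\R^n$. Every \'etale
algebra has a presentation with as many equations as variables and with
invertible Jacobian \cite[Tag 00U9]{St}. Thus there are polynomial maps $P$
and $f=(f_1,\dots,f_m)$, and a Nash map $u:\R^n\to\R^m$, such that
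\[ g(x)=P(x,u(x)),\qquad f(x,u(x))=0, \]
and $J(x)=(\partial f/\partial v)(x,u(x))$ is invertible for all $x$.

Choose $D$ larger than the degrees of the $f_i$, and set
\[ S=\R[x][v_1,\dots,v_m]\big/\bigl(v_i^D+h^Lf_i(x,v)\bigr),\qquad t=P(x,v). \]
The monomials in $v$ with all exponents less than $D$ form a basis of $S$.
Let $\lambda$ be the coefficient of $(v_1\cdots v_m)^{D-1}$. It vanishes on
every other monomial of degree at most $m(D-1)$, because the relations
lower the degree. So the matrix of $\lambda(ss')$ is anti-triangular, with
ones on the antidiagonal.

To construct $\gamma$, consider the map
\[ v\mapsto v-J(x)^{-1}\bigl(f(x,v)+\eta\,(v_1^D,\dots,v_m^D)\bigr). \]
There are positive continuous semialgebraic functions $r$ and $\eta_0$ such
that, when $|\eta|\le\eta_0(x)$, this map sends the closed ball of center
$u(x)$ and radius $r(x)$ to itself, with derivative of norm at most $1/2$.
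We may take $r$ so small that $P(x,v)$ stays within $e(x)/2$ of $g(x)$ on
this ball. Choose $L$ with $h^{-L}\le\eta_0$. The fixed point for
$\eta=h^{-L}$ is a nondegenerate solution of the equations of $S$, and it
is continuous in $x$. This defines $\gamma$. As $\R^n$ is connected, one of
$\pm\lambda$ satisfies the positivity condition.
\end{proof}

\medskip\goodbreak
\section{Finite algebras}

Let $X$ be a variety of dimension at most $d$, and let $\Lambda$ be a
coherent $\cO_X$-algebra with involution. We write $W(X,\Lambda)$ for the
Witt group of the exact category of coherent, locally projective
$\Lambda$-modules. As before, $M=X(\R)$ and $C$ is the ring of continuous
functions on $M$.

There is an affine open subset $U$ of $X$ containing $M$; it is the
complement, in a projective closure, of the zeros of a suitable sum of
squares. The ring $\Lambda_C=\Lambda(U)\oo_{\cO(U)}C$ does not depend on
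$U$. If $\Lambda$ is locally free, it is the ring of continuous sections of
$\Lambda$ over $M$. We write $\Lambda_x$ for the fiber at $x\in M$, a finite
dimensional $\R$-algebra.

\begin{theorem}\label{main}
The map $W(X,\Lambda)\to W(\Lambda_C)$ is a $2^c$-isomorphism, where $c$
depends only on $d$. If $X$ is affine we may take $c=54d+170$. In general
it suffices to add $(d+1)(2d+10)$.
\end{theorem}

We need three elementary lemmas. In the last two, $X=\Spec R$.

\begin{lemma}\label{matrices}
Let $A\to A'$ be a map of $\R$-algebras with involution.

\noindent a) Twice any element of $W(A')$ is the class of an invertible
$\eps$-hermitian matrix.

\noindent b) If $x\in W(A)$ vanishes in $W(A')$, there are invertible
$\eps$-hermitian matrices $a$ and $b$ over $A$, congruent over $A'$, with
$[a]=2x$ and $[b]=0$.
\end{lemma}

\begin{proof}
Let $q$ be a form on $P$, and choose $P'$ with $P\oplus P'$ free. Since
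$P\cong P^*$, the module underlying $q\perp q\perp H(P')$ is free. This
proves (a).

If $q$ represents $x$, then $q\perp H(N)\cong H(Q)$ over $A'$, for some $N$
and $Q$. Doubling, and using $H(Q)\cong H(Q^*)$, we get
\[ q\perp q\perp H(N\oplus N^*)\cong H(Q\oplus Q^*)\cong H(P\oplus N\oplus N^*). \]
Adding a hyperbolic form, we may replace $N\oplus N^*$ by a free module.
Adding $H(P')$ then gives the required matrices.
\end{proof}

\begin{lemma}\label{Fitting}
Let $S$ be a commutative $R$-algebra and $a\in M_m(\Lambda\oo S)$. There is
an $f\in S$ such that $a$ is invertible over $S_f$, and such that $f$ is
nonzero at a real point of $S$ exactly when $a$ is invertible in the fiber
at that point.
\end{lemma}

\begin{proof}
The cokernel of $a$ on $(\Lambda\oo S)^m$ is a finitely presented
$S$-module. Let $f$ be the sum of the squares of generators of its zeroth
Fitting ideal. This works because a surjective endomorphism of a finitely
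generated module is bijective.
\end{proof}

In particular, a matrix over $\Lambda_C$ is invertible if it is so in each
fiber. The natural topology on $\Lambda_C$ need not be Hausdorff, so we
check homotopy invariance directly. Fix generators $b_1,\dots,b_N$ of the
$R$-module of $\eps$-hermitian matrices in $M_m(\Lambda)$, and set
\begin{equation}\label{Omega}
\Omega_m=\Bigl\{(x,t)\in M\times\R^N:\ \sum t_ib_i\text{ is invertible over }\Lambda_x\Bigr\}.
\end{equation}
This set is open and semialgebraic by Lemma \ref{Fitting}.

\begin{lemma}\label{homotopy}
Homotopic sections of $\Omega_m$ define congruent matrices over
$\Lambda_C$.
\end{lemma}

\begin{proof}
We may assume that the homotopy has a continuous derivative $\partial$ with
respect to its parameter $z\in[0,1]$. It defines a matrix $a(z)$, which is
invertible over $\Lambda\oo C(M\times[0,1])$. Set
$\omega=-\frac12a^{-1}\partial a$. The equation $\partial g=\omega g$, with
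$g(0)=1$, has a solution: in terms of generators of the $R$-module
$M_m(\Lambda)$, it lifts to a linear differential system with continuous
coefficients. We have $\partial(g^*ag)=0$. Differentiation and integration
in $z$ are $R$-linear, so the fundamental theorem of calculus survives
tensoring with $\Lambda$. Hence $g(1)^*a(1)g(1)=a(0)$. This forces $g(1)$ to
be invertible in each fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $X=\Spec R$, and let $w=16d+48$.

Given $\xi\in W(\Lambda_C)$, Lemma \ref{matrices}(a) represents $2\xi$ by a
section of some $\Omega_m$. By Theorem \ref{approx} and Lemma
\ref{homotopy}, we may assume that this section is $\gamma(t)$, for a marked
cover $S$ and $t\in S^N$. By Lemma \ref{Fitting}, $\sum t_ib_i$ is
invertible over $S_f$ for some $f$ nowhere zero on $\Gamma$. Theorems
\ref{weight} and \ref{transfer}(b) show that $2^{3w+2k+2}\xi$ comes from
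$W(\Lambda)$.

Next let $\xi\in W(\Lambda)$ vanish in $W(\Lambda_C)$. Choose $a$ and $b$ as
in Lemma \ref{matrices}(b), with $g^*ag=b$ over $\Lambda_C$. Let the $e_i$
generate the $R$-module $M_m(\Lambda)$, and put $g_t=\sum t_ie_i$. Let
$\Omega$ be the set of pairs $(x,t)$ such that every matrix on the segment
from $g_t^*ag_t$ to $b$ is invertible over $\Lambda_x$. It is open and
semialgebraic, and $g$ provides a section. Theorem \ref{approx} gives a
marked cover $S$ and a matrix $g_1$ over $\Lambda\oo S$ such that
\[ a_z=(1-z)^2\,g_1^*ag_1+z^2\,b\ \in\ M_m(\Lambda\oo S[z]) \]
is invertible at every point of $\Gamma\times\R$. Thus $a_z$ is invertible
over $S[z]_F$ for some $F$ nowhere zero on $\Gamma\times\R$.

Let $\varphi\in W(S)$ be given by Theorem \ref{weight}. By Theorem
\ref{KSW}, $2^k\varphi$ vanishes in $W(S[z]/(F))$. By Lemma \ref{support},
$2^{k+1}\varphi[a_z]$ extends to $W(\Lambda\oo S[z])$. Karoubi's theorem
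asserts that $W(A[z])=W(A)$ for every ring with involution $A$ containing
$\frac12$ \cite{K,O}. So the extension has the same value at $z=0$ and
$z=1$. Over $S_f$, where $f=F(0)F(1)$, the matrix $g_1$ is invertible, and we
obtain
\[ 2^{k+2}\varphi\,\xi=2^{k+1}\varphi\,[g_1^*ag_1]=2^{k+1}\varphi\,[b]=0. \]
Theorem \ref{transfer}(a) now shows that $\xi$ is killed by
$2^{3w+3k+2}=2^{54d+170}$.

For general $X$, it remains to compare $W(X,\Lambda)$ with $W(\Lambda(U))$.
Since $X$ has an ample line bundle, $W(X,\Lambda)$ is the Witt group of the
category of perfect complexes of $\Lambda$-modules \cite{Bal}. For a closed
subset $Z$, let $\cD_Z(X)$ be the subcategory of complexes supported on
$Z$. We claim that if $Z$ has no real points and $\dim Z\le e$, then the
groups $W^i(\cD_Z(X))$ are killed by $2^{(e+1)(k+1)}$.

Choose an affine open $U_1$ containing the generic points of $Z$, and let
$Z_1=Z-U_1$. By the Thomason--Neeman localization theorem \cite{N},
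$\cD_Z(X)/\cD_{Z_1}(X)$ is dense in $\cD_{Z\cap U_1}(U_1)$. The Witt groups
of the latter are killed by $2^k$, by Theorem \ref{KSW} and Lemma
\ref{support}. The claim follows by induction on $e$. Applying it to
$Z=X-U$, we see that $W(X,\Lambda)\to W(\Lambda(U))$ is a
$2^{(d+1)(k+1)+1}$-isomorphism.
\end{proof}

\begin{remm}
We have not tried to optimize the constants, but $c$ must grow at least
linearly with $d$. Indeed, the quadric $x_0^2+\dots+x_d^2=-1$ has no real
points, and its complex points retract onto the antipodal $d$-sphere. By
\cite[\S2]{KSW}, the unit of its group $WR$ has order $2^{d/2}$, up to a
bounded factor.
\end{remm}

\goodbreak
\section{Twisted $K$-theory}

Let $G$ be a reductive algebraic group over $\R$, not necessarily connected,
acting on a variety $V$. Let $\cA$ be a $G$-equivariant algebra with
involution on $V$ which is locally free and separable over $\cO_V$. This
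includes Azumaya algebras with involution of either kind. We write
$W^G(V,\cA)$ for the Witt group of $G$-equivariant, locally projective
coherent $\cA$-modules.

Choose a maximal compact subgroup $K$ of $G(\C)$ which is stable under
complex conjugation $\tau$, and set $\tK=K\rtimes\{1,\tau\}$. This compact
Lie group acts on $V(\C)$ and on the algebra bundle defined by $\cA$.

\begin{defn}
Let $Y$ be a $\tK$-subspace of $V(\C)$. We write $WR_K^{\cA}(Y)$ for the Witt
group of $\eps$-hermitian forms on those $\tK$--$\cA$ bundles over $Y$, in
the sense of \cite[1.1]{KW}, which are summands of $\cA\oo E_0$ for some
finite dimensional $\tK$-module $E_0$.
\end{defn}

The summand condition is automatic when $Y$ is compact \cite[1.4]{KW}, and
hence when $Y$ has a compact equivariant deformation retract.

\begin{theorem}\label{equivariant}
Suppose that $V$ is affine or that $G$ is finite, and let $d$ be the
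dimension of the quotient $X=V/\!/G$. Then
\[ W^G(V,\cA)\to WR_K^{\cA}(V(\C)) \]
is a $2^{c+d+4}$-isomorphism, where $c$ is the constant of Theorem
\ref{main}. In particular, the bound does not depend on $G$ or on $\cA$.
\end{theorem}

We first replace $V(\C)$ by a smaller space $N$. If $G$ is finite, set
$N=V(\C)$. Otherwise embed $V$ in a representation of $G$, choose a
$\tK$-invariant hermitian norm, and let $N$ be the Kempf--Ness set of points
of minimal norm in their $G(\C)$-orbit. We use the following results of
Kempf--Ness, Neeman and Schwarz; see \cite{Sch}. The map $\pi:N\to X(\C)$ is
proper and identifies $N/K$ with $X(\C)$. Each $y\in N$ has a closed
$G(\C)$-orbit, and $K_y$ is Zariski dense in the stabilizer $G(\C)_y$.
Finally, the gradient flow of the squared norm of the moment map retracts
$V(\C)$ onto $N$; this flow commutes with $\tK$.

Semisimple algebras with involution and their hermitian modules have no
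deformations. So $\cA$, the hermitian $\cA$-bundles, and the isometries
between two of them all form equivariant fiber bundles with Lie structure
group. The homotopy theorem for such bundles \cite[I.8]{tD} gives
\begin{equation}\label{retract}
WR_K^{\cA}(V(\C))\cong WR_K^{\cA}(N).
\end{equation}

Now fix a representation $F$ of $G$ with an invariant nondegenerate
symmetric form, and consider the hermitian module $E=\cA\oo F$. The
$G$-invariant endomorphisms of $E$ form a coherent $\cO_X$-algebra
$\Lambda$, with the adjoint involution. Let $\cB$ and $\cB_0$ be the rings
of continuous $\tK$-invariant endomorphisms of $E$ over $N$ and over
$\pi^{-1}(M)$, where $M=X(\R)$.

\begin{lemma}\label{free part}
The map $W(\cB)\to W(\cB_0)$ is a $2^{d+3}$-isomorphism.
\end{lemma}

\begin{proof}
Let $C_\tau$ be the ring of continuous functions $f:X(\C)\to\C$ with
$f(\bar x)=\overline{f(x)}$. Then $\cB$ is an algebra with involution over
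$C_\tau$. The space $X(\C)-M$ has dimension at most $2d$, and $\tau$ acts
freely on it, so it maps equivariantly to the antipodal sphere $S^{2d}$.
Multiplying by an invariant function, we get a continuous map
$u:X(\C)\to\R^{2d+1}$ with $u(\bar x)=-u(x)$, vanishing exactly on $M$. The
functions $|u|$ and $\sqrt{-1}\,u_l$ belong to $C_\tau$.

If $f\in C_\tau$ is nowhere zero on $M$, then $|u|$ is a unit modulo $f$.
Thus $-1$ is a sum $\sum y_l^2$ of $2d+1$ squares in $C_\tau/(f)$. There are
$2d+1$ anticommuting real symmetric matrices $J_l$ of size $2^{d+1}$ with
$J_l^2=1$. The symmetric matrix $\sum y_lJ_l$ has square $-1$, so $2^{d+2}$
vanishes in $W(C_\tau/(f))$. By Lemma \ref{support},
$W(\cB)\to\varinjlim_fW(\cB_f)$ is a $2^{d+3}$-isomorphism.

The ring $\varinjlim\cB_f$ consists of germs of invariant endomorphisms
along $\pi^{-1}(M)$. Equivariant projections, forms and isometries extend
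from a closed invariant set to a neighborhood. So this ring has the same
Witt group as $\cB_0$.
\end{proof}

\begin{lemma}\label{density}
The map $W(\Lambda_C)\to W(\cB_0)$ is a $2$-isomorphism.
\end{lemma}

\begin{proof}
For $x\in M$, let $\cB_x$ be the ring of $\tK$-invariant endomorphisms of $E$
over the orbit $\pi^{-1}(x)=Ky$. The map $\Lambda_x\to\cB_x$ is onto. Indeed,
$\cB_x\oo\C=\End(E_y)^{K_y}$ is the ring of invariant algebraic
endomorphisms over the closed orbit $G(\C)y$, and $G$ is reductive. The
kernel is nilpotent. For if an invariant endomorphism vanishes at $y$, the
lower coefficients of its characteristic polynomial are functions on $X$
vanishing at $x$, and we may apply the Cayley--Hamilton theorem.

It follows that a matrix over $\Lambda_x$ is invertible if its image over
$\cB_x$ is. It also follows, from the properness of $\pi$ and a partition of
unity on $M$, that any matrix over $\cB_0$ can be approximated by one over
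$\Lambda_C$, with error less than a given positive continuous function
on $M$.

An invertible $\eps$-hermitian matrix $a$ over $\cB_0$ is congruent to any
sufficiently close $\eps$-hermitian $a'$, by the binomial series for
$(a^{-1}a')^{1/2}$. By Lemma \ref{matrices}(a), $2$ kills the cokernel. For
the kernel, take $a$ and $b$ over $\Lambda_C$ as in Lemma \ref{matrices}(b),
with $g^*ag=b$ over $\cB_0$. If $g_1$ is a close approximation to $g$ over
$\Lambda_C$, the segment from $g_1^*ag_1$ to $b$ is invertible in each
fiber. Then $[a]=[b]$ by Lemma \ref{homotopy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivariant}]
The map $W(X,\Lambda)\to W(\cB_0)$ factors through $W(\Lambda_C)$, so it is a
$2^{c+1}$-isomorphism by Theorem \ref{main} and Lemma \ref{density}. It also
factors through $W(\cB)$. By Lemma \ref{free part},
$W(X,\Lambda)\to W(\cB)$ is a $2^{c+d+4}$-isomorphism, for every choice
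of $F$.

By hermitian Morita theory, $W(X,\Lambda)$ is the Witt group of those
equivariant $\cA$-modules which are, locally on $X$, summands of powers of
$E$. Since $G$ is reductive, these categories exhaust all equivariant
locally projective modules as $F$ grows. (If $G$ is finite, any $F$
containing the regular representation suffices.) Similarly, $W(\cB)$ is the
Witt group of the bundles on $N$ which are summands of powers of $E$. These
categories are also exhaustive, because for each $\tK$-module $E_0$ the
$K$-module $\C\oo E_0$, with its antilinear involution, comes from a real
representation of $G$.

By \eqref{retract}, the map in the theorem is thus the filtered colimit of
the maps $W(X,\Lambda)\to W(\cB)$. Since the exponent does not depend on
$F$, it is preserved in the colimit.
\end{proof}

When $\cA=\cO_V$ and $\eps=+1$, the target can be described without forms.
Let $L$ be the sign representation of $\tK$ with kernel $K$.

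\begin{corollary}\label{KO}
Under the hypotheses of Theorem \ref{equivariant}, there is a ring
isomorphism
\[ W^G(V)[\tfrac12]\ \cong\ KO_{\tK}(V(\C))[\tfrac12]\big/(1+L). \]
\end{corollary}

\begin{proof}
The proof of \cite[Theorem 2.2]{KSW}, with a $\tK$-invariant metric,
identifies the topological Grothendieck-Witt ring with $KO_{\tK}(V(\C))$;
compare \cite[3.6]{KW}. The hyperbolic map sends a Real bundle to its
underlying real bundle. Its image contains the multiples of $1+L$, which
come from complexified bundles. Conversely, multiplication by $\sqrt{-1}$
gives $P\cong P\oo L$ for a Real bundle $P$, so $2[P]=(1+L)[P]$.
\end{proof}

\begin{examples}
a) The real points of the stack $[V/G]$ do not suffice to compute its Witt
group. Let $G=\Z/4$ act on $V=\Spec\C$ through conjugation. The stack has no
real points. But $KO_{\tK}(V(\C))=RO(\Z/4)$, and Corollary \ref{KO} shows
that $W^G(V)$ has rank one.

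b) Let a finite group $G$ act on $\Z^d$, and let $\Pi=\Z^d\rtimes G$. Take
for $V$ the compact torus dual to $\Z^d$, and for $\cA$ the algebra
$\cO_V\oo\C$ with conjugation on $\C$. Then $W^G(V,\cA)$ is the Witt group of
the group algebra $\C[\Pi]$, and $V(\C)$ retracts onto $V(\R)$. Thus
$W(\C[\Pi])\to K_0(C^*\Pi)$ is a $2^{55d+174}$-isomorphism, whatever the
order of $G$.
\end{examples}

\smallskip\goodbreak
\begin{center}{\bf Signatures}\end{center}
\smallskip

Finally let $G$ be trivial, and let $\cA$ be an Azumaya algebra with
involution on a variety $X$ of dimension $d$. That is, $\cA$ is locally free
and separable, and $\cO_X$ is the subring of its center fixed by $*$.

The groups $W(\cA_x)/\text{torsion}$ form a local system on $M$, of rank $0$
or $1$ on each component. Let $M_1,\dots,M_r$ be the components on which it
is constant of rank one. All signatures vanish on the other components, so
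the total signature is a map $W(X,\cA)\to\Z^r$. The \emph{rank} of an
$\cA$-bundle is the number of simple summands in a fiber. Let $\iota_j$ be
the greatest common divisor of the ranks of all $\cA$-bundles on $M_j$; it
is the \emph{topological index} of $\cA$ on $M_j$.

\begin{corollary}\label{signature}
The image of the total signature lies between
$2^c\bigoplus\iota_j\Z$ and $\bigoplus\iota_j\Z$. If the involution is of
the first kind, the cokernel is killed by a power of $2$ depending only
on $d$. If it is unitary, the odd part of the cokernel is that of
$\bigoplus\Z/\iota_j$.
\end{corollary}

\begin{proof}
For $x\in M_j$, consider the $\eps$-hermitian units $J$ of $\cA_x$ for which
$a\mapsto J^{-1}a^*J$ is a $C^*$-involution. They form two opposite open
convex cones, corresponding to the two generators of $W(\cA_x)\cong\Z$.
Since the local system is constant, a partition of unity gives a continuous
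choice of $J$ on $M_j$. Scaling by $J$ reduces us to hermitian forms over a
bundle of $C^*$-algebras. Splitting these into definite parts, as in
\cite[3.8]{KW}, identifies their Witt group with the twisted $K$-group
$K^{\cA}(M_j)$, and the signature with the rank. So the image of $W(\cA_C)$
in $\Z^r$ is $\bigoplus\iota_j\Z$, and Theorem \ref{main} gives the first and
last assertions.

If the involution is of the first kind, $\iota_j$ divides twice the
topological index of $\cA\oo\C$, whose class in $H^3(M_j;\Z)$ is killed by
$2$. Antieau and Williams \cite{AW} proved that the index of such a class is
a power of $2$, bounded in terms of $\dim M_j$.
\end{proof}

\begin{example}
Odd torsion does occur, in contrast with the semilocal case \cite{AU2}. Let
the compact group $PU_n$ act freely on a real Stiefel variety $Y$ with
$Y(\R)$ $3$-connected. Let $X$ be the quotient, and let $\cA$ be the
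associated bundle with fiber $M_n(\C)$ and conjugate transposition. On the
component $Y(\R)/PU_n$ the class of $\cA$ in $H^3$ has order $n$, so the
topological index is $n$. Every signature on this component is divisible
by $n$.
\end{example}

\begin{remm}
Two questions are not settled here. One is whether Theorem
\ref{equivariant} holds when $V$ is not affine and $G$ is infinite. The other
is whether the higher Grothendieck-Witt groups of $\cA$, with finite
coefficients, agree with their topological analogues in degrees $\ge d-1$,
as happens for the untwisted $K$-groups \cite{KSW}.
\end{remm}

\begin{thebibliography}{MMW}

\bibitem[AW]{AW} B. Antieau and B. Williams,
The period-index problem for twisted topological $K$-theory,
\emph{Geom. Topol.} 18 (2014).

\bibitem[AU1]{AU1} V. Astier and T. Unger,
Pfister's local-global principle for Azumaya algebras with involution,
arXiv:2210.04851.

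\bibitem[AU2]{AU2} V. Astier and T. Unger,
A Knebusch trace formula for Azumaya algebras with involution,
arXiv:2603.05364.

\bibitem[Bac]{Bac} T. Bachmann,
Motivic and real \'etale stable homotopy theory,
\emph{Compos. Math.} 154 (2018).

\bibitem[Bal]{Bal} P. Balmer,
Triangular Witt groups I, \emph{$K$-Theory} 19 (2000);
II, \emph{Math. Z.} 236 (2001).

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy,
\emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Br]{Br} G. Brumfiel,
Witt rings and $K$-theory, \emph{Rocky Mountain J. Math.} 14 (1984).

\bibitem[DK]{DK} H. Delfs and M. Knebusch,
\emph{Locally semialgebraic spaces}, Lecture Notes in Math. 1173,
Springer, 1985.

\bibitem[tD]{tD} T. tom Dieck,
\emph{Transformation groups}, de Gruyter, 1987.

\bibitem[HS]{HS} J. Hornbostel and M. Schlichting,
Localization in Hermitian $K$-theory of rings,
\emph{J. London Math. Soc.} 70 (2004).

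\bibitem[J]{J} J. Jacobson,
From the global signature to higher signatures, arXiv:1411.0993.

\bibitem[K]{K} M. Karoubi,
Localisation de formes quadratiques II,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 8 (1975).

\bibitem[KSW]{KSW} M. Karoubi, M. Schlichting and C. Weibel,
The Witt group of real algebraic varieties,
\emph{J. Topology} 9 (2016), 1257--1302.

\bibitem[KW]{KW} M. Karoubi and C. Weibel,
Twisted $K$-theory, Real $A$-bundles and Grothendieck-Witt groups,
\emph{J. Pure Appl. Algebra} 221 (2017), 1629--1640.

\bibitem[M]{Mahe} L. Mah\'e,
Signatures et composantes connexes, \emph{Math. Ann.} 260 (1982).

\bibitem[MMW]{MMW} L. Mantovani, \'A. Matszangosz and M. Wendt,
Equivariant real cycle class map and Witt-sheaf cohomology of classifying
spaces, arXiv:2602.20367.

\bibitem[N]{N} A. Neeman,
The connection between the $K$-theory localization theorem of Thomason,
Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel,
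\emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992).

\bibitem[O]{O} M. Ojanguren,
On Karoubi's theorem: $W(A)=W(A[t])$, \emph{Arch. Math.} 43 (1984).

\bibitem[S]{Sch} G. Schwarz,
The topology of algebraic quotients, in \emph{Topological methods in
algebraic transformation groups}, Progr. Math. 80, Birkh\"auser, 1989.

\bibitem[St]{St} \emph{The Stacks Project}, https://stacks.math.columbia.edu.

\end{thebibliography}
\end{document}
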